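\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cc}{{\rm c}}
\title{The generalized Huygens principle for an inhomogeneous compressible two--fluid mixture without capillarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:} We prove the generalized Huygens principle for the generic compressible two-fluid model in $\R^3$ with a common pressure and no capillarity. This case was left open by Wu, Wang and Zhang, because the volume fraction does not decay. We do not require the volume fraction to be close to a constant: the result holds near every smooth rest state that contains both phases and approaches its far-field value like $|x|^{-2}$. The pressure and the velocities are bounded pointwise by a diffusion wave, a Huygens wave and a weaker wake. We also find their asymptotic profiles and their sharp $L^q$ decay rates for $1<q\le\infty$. The volume fraction converges to a limit with an explicit dipole tail. On bounded sets the flow, multiplied by $t^{3/2}$, converges to a steady two-fluid Stokes flow through this limiting medium. Consequently, even for an initially homogeneous mixture, the pressure generically decays in $L^\infty$ exactly like $t^{-3/2}$, whereas the linearized equations give $t^{-2}$.

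\section{Introduction.}
\subsection{Background and motivation}
When the small-scale interfaces in a mixture of two compressible fluids are averaged out, each phase is described by a volume fraction $\alpha^\pm$, a density $\rho^\pm$ and a velocity $u^\pm$. If the phases share one pressure and capillary forces are neglected, these satisfy
\begin{equation}\label{sys}
\left\{\begin{array}{l}
\partial_t(\alpha^\pm\rho^\pm)+\dv(\alpha^\pm\rho^\pm u^\pm)=0,\\
\partial_t(\alpha^\pm\rho^\pm u^\pm)+\dv(\alpha^\pm\rho^\pm u^\pm\otimes u^\pm)+\alpha^\pm\nabla P=\dv(\alpha^\pm\tau^\pm),\\
\alpha^++\alpha^-=1,\qquad P=P^+(\rho^+)=P^-(\rho^-).
\end{array}\right.
\end{equation}
We work in $\R^3$. The pressure laws are smooth with $(P^\pm)'>0$, and
\[
\tau^\pm=\tau^\pm(u^\pm)=\mu^\pm(\nabla u^\pm+\nabla^tu^\pm)+\lambda^\pm(\dv u^\pm){\rm I},\qquad \mu^\pm>0,\quad 2\mu^\pm+3\lambda^\pm\ge0,
\]
with constant viscosities.

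Much of the theory concerns versions of \eqref{sys} with an additional stabilizing term. With capillarity, Bresch, Desjardins, Ghidaglia and Grenier \cite{BDGG} constructed global weak solutions, and small smooth solutions were studied in \cite{CWYZ,LWWZ,WWuZ}. Evje, Wang and Wen \cite{EWW} treated unequal pressures. For \eqref{sys} itself, Wu, Yao and Zhang \cite{WYZ} proved global existence and $L^2$ decay near a constant state. Shou, Wu, Yao and Zhang \cite{SWYZ} extended this to Besov spaces. They obtained the $L^\infty$ rate $t^{-3/2+0}$ for the pressure and the velocities, and showed that $\alpha^\pm\rho^\pm$ converge to functions of $x$. For the model with a single velocity, Vasseur and Zatorska \cite{VZ} proved that arbitrary measurable rest states are stable on finite time intervals.

Such estimates do not say where a disturbance is located. For the compressible Navier--Stokes equations this was determined by Hoff and Zumbrun \cite{HZ}, Liu and Wang \cite{LW}, and Liu and Noh \cite{LN}. The solution is controlled by a diffusion wave at the origin and a Huygens wave on the sphere $|x|=\cc t$, where $\cc$ is the sound speed. This is the {\it generalized Huygens principle}. Wu, Wang and Zhang \cite{WWZ} established it for the capillary two-fluid model, where their bound for the momenta and the phase densities is
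\begin{equation}\label{old}
(1+t)^{-\frac32}\Big(1+\frac{|x|^2}{1+t}\Big)^{-1}+(1+t)^{-2}\Big(1+\frac{(|x|-\cc t)^2}{1+t}\Big)^{-1}.
\end{equation}
Wu and Zhang \cite{WZ} then treated unequal pressures. The case \eqref{sys} is singled out in \cite{WWZ} as a harder open problem. It differs from the other two cases in three ways.
\begin{itemize}
\item Every function $\alpha^+(x)$ gives a rest state when $P$ is constant and $u^\pm=0$. The waves therefore interact with a mode that never decays.
\item This mode cannot be kept localized. As we shall see, even compactly supported data create a permanent tail of size $|x|^{-2}$, which is not integrable.
\item An inhomogeneity obstructs the relative motion of the phases. The flow it induces decays no faster than the incident diffusion wave, so iteration gains no power of $t$.
\end{itemize}

In this paper we solve this problem, and we do so around rest states of arbitrary amplitude. The pointwise results above all concern small perturbations of constants. Here the linearized operator has large variable coefficients and no explicit Green's function.

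\subsection{New formulation of system \eqref{sys} and Main Results}
Write $\alpha=\alpha^+$, $R^\pm=\alpha^\pm\rho^\pm$, $u=(u^+,u^-)$ and $\jb x=(1+|x|^2)^{1/2}$. The symbol $\sum$ without an index denotes the sum over the two phases. For any volume fraction $a$ we set $a^+=a$ and $a^-=1-a$.

Fix a far-field state $\alpha_*\in(0,1)$, $\bar P=P^\pm(\bar\rho^\pm)$, and regard $\rho^\pm$ as functions of $P$. Define
\[
p=P-\bar P,\qquad \kappa(\alpha,P)=\sum\alpha^\pm\frac{(\rho^\pm)'(P)}{\rho^\pm(P)},\qquad n=\sum\frac{R^\pm}{\bar\rho^\pm}-1.
\]
The {\it excess volume} $n$ satisfies a conservation law. The quotient $n/p$ is a smooth positive function of $(\alpha,P)$, equal to $\kappa$ at $P=\bar P$. Hence
\[
e^\pm(\alpha,P):=\frac1n\int_{\bar P}^P\frac{dP'}{\rho^\pm(P')}
\]
is smooth, and $e^\pm(\alpha,\bar P)=1/(\bar\rho^\pm\kappa(\alpha,\bar P))$. For $U=(n,u^+,u^-)$, system \eqref{sys} gives
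\begin{equation}\label{Ueq}
\partial_tU+\cL[\alpha,P]U=-(0,\ u^\pm\cdot\nabla u^\pm),
\end{equation}
where
\begin{equation}\label{Ldef}
\cL[\alpha,P]U=\Big(\dv\sum\frac{R^\pm}{\bar\rho^\pm}u^\pm,\ \ \nabla(e^\pm n)-\dv\frac{\tau^\pm}{\rho^\pm}-\frac{\tau^\pm}{\rho^\pm}\nabla\log R^\pm\Big).
\end{equation}
The non-decaying unknown $\alpha$ enters \eqref{Ueq} only through the coefficients.

Put $\kappa_*=\kappa(\alpha_*,\bar P)$ and $\cc^2=\kappa_*^{-1}\sum\alpha_*^\pm/\bar\rho^\pm$. For a fixed, arbitrarily large $J\ge5$, define the diffusion wave, the Huygens wave and the wake by
\begin{equation}\label{waves}
\begin{gathered}
D=(1+t+|x|^2)^{-\frac32},\qquad H=(1+t)^{-2}\Big(1+\frac{(|x|-\cc t)^2}{1+t}\Big)^{-J},\\
W=(1+t+|x|)^{-\frac32}\Big(\sqrt{1+t}+\big||x|-\cc t\big|\Big)^{-\frac32}.
\end{gathered}
\end{equation}
We also set
\[
\Psi=D+H+W,\qquad \omega=\jb x^{-\frac54}+(1+t)^{-\frac12}.
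\]

\begin{theorem}\label{T1}
Let $N\ge170$ be an integer and let $K\ge2$ be arbitrary. There are $\eps_0,C>0$ with the following property. Suppose that the initial data $(\alpha_0,P_0,u_0^\pm)$ satisfy
\begin{align}
&K^{-1}\le\alpha_0\le1-K^{-1},\qquad |\nabla^l(\alpha_0-\alpha_*)|\le K\jb x^{-2}\quad(0\le l\le N+1),\label{data1}\\
&|\nabla^l(P_0-\bar P,u_0^+,u_0^-)|\le\eps\jb x^{-\frac72}\quad(0\le l\le N),\qquad \eps\le\eps_0.\label{data2}
\end{align}
Then \eqref{sys} has a unique global solution with $(\alpha-\alpha_0,p,u)\in C([0,\infty);H^N)$ and $\nabla u\in L^2_{\rm loc}([0,\infty);H^N)$. For all $x\in\R^3$ and $t\ge0$,
\begin{align}
|(p,\rho^\pm-\bar\rho^\pm,u^\pm)|&\le C\eps\,(D+H+W),\label{main0}\\
|\nabla^k(p,\rho^\pm,u^\pm)|&\le C\eps\,\omega\,(D+H+W),\qquad k=1,2,\label{main1}\\
|\nabla^k(\alpha-\alpha_0)|&\le C\eps\jb x^{-2},\qquad k=0,1.\label{maina}
\end{align}
Moreover, there is a function $\alpha_\infty(x)$ such that
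\begin{equation}\label{mainb}
|\alpha-\alpha_\infty|\le C\eps\Big\{(1+t+|x|^2)^{-1}+\jb x^{-\frac54}(1+t+|x|^2)^{-\frac12}\Big\}.
\end{equation}
\end{theorem}

The second theorem identifies the waves. Let $\nu^\pm=2\mu^\pm+\lambda^\pm$ and
\[
\nu_0=\frac{\sum\nu^\pm/\alpha_*^\pm}{\sum\bar\rho^\pm/\alpha_*^\pm},\qquad
\nu_1=\frac1{2\kappa_*\cc^2}\sum\frac{\alpha_*^\pm\nu^\pm}{(\bar\rho^\pm)^2}.
\]
For $M=(M^0,M^+,M^-)\in\R\times\R^3\times\R^3$, put
\[
\mathbf j=\sum\alpha_*^\pm M^\pm,\qquad \mathbf b=\frac{\bar\rho^+M^+-\bar\rho^-M^-}{\sum\bar\rho^\pm/\alpha_*^\pm},\qquad
\Xi^\pm=\frac{2M^\pm}{3(4\pi\mu^\pm/\bar\rho^\pm)^{3/2}}\pm\frac{\mathbf b}{3\alpha_*^\pm(4\pi\nu_0)^{3/2}}.
\]
With $z=|\xi|$ and $\zeta=\xi/z$, define $U_M=(n_M,u_M^\pm)$ by
\begin{equation}\label{profile}
\begin{aligned}
\hat n_M&=e^{-\nu_1z^2t}\big(M^0\cos\cc zt-i\cc^{-1}(\zeta\cdot\mathbf j)\sin\cc zt\big),\\
\hat u_M^\pm&=\frac{e^{-\nu_1z^2t}}{\kappa_*\cc^2\bar\rho^\pm}\big((\zeta\cdot\mathbf j)\cos\cc zt-i\cc M^0\sin\cc zt\big)\zeta\\
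&\quad\pm\frac{e^{-\nu_0z^2t}}{\alpha_*^\pm}(\zeta\cdot\mathbf b)\zeta+e^{-\mu^\pm z^2t/\bar\rho^\pm}\big(M^\pm-(\zeta\cdot M^\pm)\zeta\big).
\end{aligned}
\end{equation}

\begin{theorem}\label{T2}
For the solution in Theorem \ref{T1}, the limit $M=\lim_{t\to\infty}\int U\,dx$ exists, and
\begin{equation}\label{masses}
M^0=\int n_0\,dx,\qquad \sum\alpha_*^\pm\bar\rho^\pm M^\pm=\int\sum R_0^\pm u_0^\pm\,dx.
\end{equation}
If $\alpha_0\equiv\alpha_*$, then $M^\pm=\int u_0^\pm dx+O(\eps^2)$. In addition, the following hold.

{\rm(i) (Outgoing waves.)} We have $\|U(t)-U_M(t)\|_{L^2}\le C\eps t^{-1}$ for $t\ge1$, and
\begin{equation}\label{Lq}
\|(p,u)(t)\|_{L^q}\le C_q\eps\begin{cases}(1+t)^{-2+\frac5{2q}},&1<q\le2,\\ (1+t)^{-\frac32(1-\frac1q)},&2\le q\le\infty.\end{cases}
\end{equation}
For large $t$, a lower bound with the same rate holds in the first range if $(M^0,\mathbf j)\ne0$, and in the second if $(M^+,M^-)\ne0$.

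{\rm(ii) (Permanent dipole.)} As $|x|\to\infty$,
\begin{equation}\label{dipole}
\alpha_\infty(x)-\alpha_0(x)=\frac{\mathbf b\cdot x}{4\pi\nu_0|x|^3}+O(\eps|x|^{-\frac52}).
\end{equation}

{\rm(iii) (Inner Stokes flow.)} As $t\to\infty$, $t^{3/2}(p,u^+,u^-)$ converges locally uniformly to the unique solution $(\Pi,v^+,v^-)$ of
\begin{equation}\label{stokes}
\alpha_\infty^\pm\nabla\Pi=\dv\big(\alpha_\infty^\pm\tau^\pm(v^\pm)\big),\qquad \dv\sum\alpha_\infty^\pm v^\pm=0,\qquad (\Pi,v^\pm-\Xi^\pm)\in\dot H^1,
\end{equation}
where $\dot H^1=\{f\in L^6:\nabla f\in L^2\}$. If $\Xi^+\ne\Xi^-$ and $\alpha_\infty\not\equiv\alpha_*$, then $\Pi\not\equiv0$. In that case $\|p(t)\|_{L^\infty}$ decays exactly like $t^{-3/2}$.
\end{theorem}

\begin{remark}
Each of $D$, $H$ and $W$ is bounded by a constant times \eqref{old}. Thus Theorem \ref{T1} answers the question of \cite{WWZ}, with a smaller profile than the one obtained there with capillarity. In particular, the exponent of the diffusion wave is $\frac32$ instead of $1$. On the sound front the wake has size $t^{-9/4}$, while $H$ has size $t^{-2}$.
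\end{remark}

\begin{remark}
The constant $K$ is arbitrary, so the mixture may be almost pure liquid in one region and almost pure gas in another. By \eqref{dipole}, the exponent $2$ in \eqref{maina} is optimal. The price of our method is the large value of $N$, which we have not tried to reduce.
\end{remark}

\begin{remark}
Take $\alpha_0\equiv\alpha_*$ and let $(P_0-\bar P,u_0)$ be $\eps$ times a fixed profile. If the integrals of the two velocity profiles avoid two proper linear subspaces of $\R^6$, then $\mathbf b\ne0$ and $\Xi^+\ne\Xi^-$ for small $\eps$. By {\rm(ii)} and {\rm(iii)}, the pressure then decays exactly like $t^{-3/2}$. For the linearized system it is $O(t^{-2})$, by \eqref{approx} and \eqref{nM} below. The flow creates its own obstacle, and this changes the decay rate.
\end{remark}

We now describe the proof. We compare \eqref{Ueq} with the system whose coefficients are frozen at infinity. The difference is large, but its coefficients are $O(\jb x^{-2})$. Since smallness is not available, we absorb it in two other ways.

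The first step is the exact decay $\|U\|_{L^\infty}\lesssim\eps t^{-3/2}$. We cut the solution at a small frequency $\eta$. A localized source excites the frequencies below $\eta$ only weakly, and Duhamel's formula gains a factor $\eta^{1/2}$. The remaining part is estimated by the energy method with the true, large coefficients. We measure it by its dissipation averaged over times of length $\eta^{-2}$, and in this norm its estimate loses no power of $\eta$. The two estimates therefore close when $\eta$ is small.

The second step is pointwise. We first use a coarse weight that ignores the thickness of the sound front. Duhamel's formula preserves this weight even if the source is multiplied by a small power of $\jb y$. Interpolation with the first step then makes the estimate sublinear, so that large constants are harmless. One more application of Duhamel's formula gives the fine profile $\Psi$. Its time integral gives back the decay $\jb x^{-2}$ of the coefficients.

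\medskip
\noindent{\bf Discussion.} The $L^q$ rates, the dipole tail and the inner rate $t^{-3/2}$ are sharp. We do not claim that the wake $W$ is sharp, since its estimate uses no cancellation in the acoustic kernel.

\medskip
In the proofs we change the unit of time so that $\cc=1$. Constants in $\lesssim$ may depend on $K,N,J$ and the physical parameters, but not on $\eps$ or on time. The letter $c$ denotes small positive constants.

\section{Green's function}
\subsection{Linearization and Reformulation}
For a function $a(x)$ write $\cL_a=\cL[a,\bar P]$, and set $\cL_*=\cL_{\alpha_*}$ and $e_*^\pm=e^\pm(\alpha_*,\bar P)$. Equation \eqref{Ueq} is
\begin{equation}\label{flat}
\partial_tU+\cL_*U=F:=F_0+\dv F_1,
\end{equation}
where
\begin{equation}\label{F}
\begin{aligned}
F_0&=\Big(0,\ \frac{\tau^\pm}{\rho^\pm}\nabla\log R^\pm-u^\pm\cdot\nabla u^\pm\Big),\\
F_1&=\Big(-\sum\Big(\frac{R^\pm}{\bar\rho^\pm}-\alpha_*^\pm\Big)u^\pm,\ \ -(e^\pm-e_*^\pm)n\,{\rm I}+\Big(\frac1{\rho^\pm}-\frac1{\bar\rho^\pm}\Big)\tau^\pm\Big).
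\end{aligned}
\end{equation}
Let $G(x,t)$ be the kernel of $e^{-t\cL_*}$. On the part of $\hat u^\pm$ orthogonal to $\xi$, its symbol is $e^{-\mu^\pm z^2t/\bar\rho^\pm}$.

\subsection{Compressible part}
On $(\hat n,\varphi^+,\varphi^-)$, where $\varphi^\pm=\zeta\cdot\hat u^\pm$, the symbol is $\mathcal G(z,t)=\exp(-t(iz\mathcal A+z^2\mathcal B))$ with
\[
\mathcal A=\begin{pmatrix}0&\alpha_*^+&\alpha_*^-\\ (\kappa_*\bar\rho^+)^{-1}&0&0\\ (\kappa_*\bar\rho^-)^{-1}&0&0\end{pmatrix},\qquad
\mathcal B=\operatorname{diag}\Big(0,\frac{\nu^+}{\bar\rho^+},\frac{\nu^-}{\bar\rho^-}\Big).
\]
Both matrices are symmetric for the quadratic form $\kappa_*^{-1}|\hat n|^2+\sum\alpha_*^\pm\bar\rho^\pm|\varphi^\pm|^2$. Along solutions, this form has derivative $-2z^2\sum\alpha_*^\pm\nu^\pm|\varphi^\pm|^2$. Also,
\[
\frac d{dt}\frac{\operatorname{Re}(\overline{iz\hat n}\,\varphi^+)}{1+z^2}\le-\frac{cz^2}{1+z^2}|\hat n|^2+Cz^2\sum|\varphi^\pm|^2 .
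\]
Adding a small multiple of this cross term to the form gives
\begin{equation}\label{symbol}
|\hat G(\xi,t)|\lesssim \exp\Big(-\frac{c|\xi|^2t}{1+|\xi|^2}\Big).
\end{equation}

The matrix $\mathcal A$ has the simple eigenvalues $j=0,\pm1$. Its eigenvectors are $(0,1/\alpha_*^+,-1/\alpha_*^-)$ for $j=0$ and $(j\kappa_*,1/\bar\rho^+,1/\bar\rho^-)$ for $j=\pm1$. The Rayleigh quotients of $\mathcal B$ on these vectors are $\nu_0$ and $\nu_1$. By perturbation theory for simple eigenvalues, there is $\eta_0\in(0,1)$ such that, for real $|z|\le2\eta_0$,
\begin{equation}\label{eig}
\mathcal G(z,t)=\sum_{j=0,\pm1}e^{\lambda_j(z)t}\mathcal P_j(z),\qquad \lambda_j(z)=-ijz-\nu_{|j|}z^2+O(z^3),
\end{equation}
where $\lambda_j,\mathcal P_j$ are analytic and $\operatorname{Re}\lambda_j\le-cz^2$. Replacing $\mathcal P_j(z)$ by the orthogonal projection $\mathcal P_j(0)$ and dropping the $O(z^3)$ terms gives \eqref{profile}. Therefore
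\begin{equation}\label{approx}
|\hat G(\xi,t)M-\hat U_M(\xi,t)|\lesssim|M|\,|\xi|e^{-c|\xi|^2t},\qquad|\xi|\le2\eta_0.
\end{equation}

\subsection{Pointwise space-time behavior of Green's function}
Let $\chi$ be smooth and even, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For $0<\eta\le\eta_0$, define $f^l$ by $\widehat{f^l}=\chi(|\xi|/\eta)\hat f$, and put $f^h=f-f^l$. Set
\[
D_k=(1+t+|x|^2)^{-\frac{3+k}2},\qquad H_k=(1+t)^{-\frac k2}H,\qquad \mathcal K_k=D_k+H_k.
\]
The next estimate is of the type found in \cite{HZ,LW}. We include a short proof.

\begin{proposition}\label{green}
With constants depending on $\eta$ and $k$,
\begin{align}
|\nabla^kG^l(x,t)|&\lesssim\mathcal K_k(x,t),\qquad k\ge0,\label{Gl}\\
|G^h(t)*f(x)|&\lesssim e^{-ct}\int\jb{x-y}^{-8}\sum_{i\le12}|\nabla^if(y)|\,dy.\label{Gh}
\end{align}
\end{proposition}

\begin{proof}
Put $T=1+t$ and $r=|x|$. For $r\le\sqrt T$, \eqref{Gl} follows from \eqref{symbol}. Suppose that $r\ge\sqrt T$.

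Conjugation by $\operatorname{diag}(1,-1,-1)$ changes $\mathcal G(z,t)$ into $\mathcal G(-z,t)$, and $\mathcal G(0,t)={\rm I}$. Hence every entry of $\hat G^l$ is a sum of terms $\xi^\beta f(|\xi|,t)$, where $m:=|\beta|\le2$ and $f$ is smooth and even in $z$. Moreover, $f$ is a finite sum of terms
\[
z^{-m}e^{-ijzt}g(z,t),\qquad g(z,t)=\chi(z/\eta)b(z)e^{\vartheta(z)t},\qquad j\in\{0,\pm1\},
\]
with $b,\vartheta$ smooth, $\vartheta=O(z^2)$ and $\operatorname{Re}\vartheta\le-cz^2$. For integers $a,a'\ge0$ we have $|\partial_z^{a'}(z^ag)|\lesssim T^{(a'-a)/2}e^{-cz^2T}$. Thus, for every $J'$,
\begin{equation}\label{oneD}
\Big|\int_\R e^{izy}z^ag\,dz\Big|\lesssim T^{-\frac{a+1}2}\Big(1+\frac{y^2}T\Big)^{-J'},\qquad
\Big|{\rm p.v.}\!\int_\R e^{izy}z^{-1}g\,dz\Big|\lesssim1 .
\end{equation}
For the second bound, note that the principal value is a multiple of the convolution of $\operatorname{sgn}y$ with the first integral for $a=0$.

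The inverse Fourier transform of $f(|\xi|,t)$ is $(4\pi^2ir)^{-1}\int_\R e^{izr}zf\,dz$. Its derivatives of order $m+k$ are bounded by
\[
C\sum_{a=0}^{m+k}r^{-1-(m+k-a)}\Big|\int_\R e^{izr}z^{1+a}f\,dz\Big|.
\]
By \eqref{oneD}, the term with $m=2$, $a=0$ is $O(r^{-3-k})$. Since $r\ge\sqrt T$, every other term is bounded by
\[
Cr^{-1}T^{-1-\frac k2}\sum_{j=0,\pm1}\Big(1+\frac{(r-jt)^2}T\Big)^{-J'}.
\]
If $j=1$ and $r\ge t/2$, the corresponding summand is $O(H_k)$. Otherwise $|r-jt|\ge r$, and it is $O(r^{-3-k})$. This proves \eqref{Gl}.

Differentiating the matrix exponential by Duhamel's formula and using \eqref{symbol}, we get $|\partial_\xi^\beta\hat G|\lesssim e^{-ct}\jb\xi^{|\beta|}$ for $|\xi|\ge\eta$. Thus the derivatives of $\jb\xi^{-12}\hat G^h$ up to order $8$ have $L^1$ norm $O(e^{-ct})$. This gives \eqref{Gh}.
\end{proof}

\section{Energy estimates in an inhomogeneous medium}
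\subsection{Local solutions and the ansatz}
Put $\psi^\pm=\log\big(R^\pm/(\alpha_0^\pm\bar\rho^\pm)\big)$ and $L^\pm=\mu^\pm\Delta+(\mu^\pm+\lambda^\pm)\nabla\dv$. Since
\begin{equation}\label{dP}
\kappa\,dP=\sum\alpha^\pm\,d\log R^\pm,
\end{equation}
$(\alpha,P)$ is a smooth function of $(R^+,R^-)$. For small $\psi$, the $H^N$ norms of $\psi$ and of $(\alpha-\alpha_0,p)$ are comparable. System \eqref{sys} reads
\begin{align}
&(\partial_t+u^\pm\cdot\nabla)\psi^\pm+\dv u^\pm=-u^\pm\cdot\nabla\log\alpha_0^\pm,\label{psi}\\
&\rho^\pm(\partial_t+u^\pm\cdot\nabla)u^\pm-L^\pm u^\pm=-\nabla p+\tau^\pm\nabla\log\alpha^\pm.\label{mom}
\end{align}
The standard iteration between transport and parabolic equations, as in \cite{MN,WYZ}, gives a unique local solution with $(\psi,u)\in C_tH^N$ and $\nabla u\in L^2_tH^N$. It continues as long as $\|\psi\|_{H^N}+\|u\|_{H^{N-1}}$ stays small. Indeed, the parabolic estimate for \eqref{mom} and Gronwall's inequality then bound $\|u\|_{H^N}$ on bounded time intervals.

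On any compact interval $[0,T_*]$ of existence,
\begin{equation}\label{finite}
|\nabla^kU(x,t)|\le C(T_*)\jb x^{-\frac72},\qquad k\le3.
\end{equation}
To see this, regard \eqref{Ueq} as a homogeneous linear system for $U$ with coefficients bounded in $W^{7,\infty}$. Let $\phi=\jb{x-x_0}^{-6}$, so that $|\nabla^k\phi|\lesssim\phi$. In the $H^5$ estimate for $\phi U$, the top-order coupling terms are bounded by $C\|\phi U\|_{H^5}\|\nabla(\phi u)\|_{H^5}$, and viscosity absorbs them. Hence $\|\phi U(t)\|_{H^5}\le C(T_*)\|\phi U_0\|_{H^5}\le C(T_*)\jb{x_0}^{-7/2}$ uniformly in $x_0$, which gives \eqref{finite}.

Until the end of Section 4 we assume that, on $[0,T_*]$,
\begin{equation}\label{ansatz}
\|\psi\|_{H^N}+\|u\|_{H^{N-1}}\le\delta,\qquad \sum_{k\le1}|\nabla^k(\alpha-\alpha_0,p,u)|\le\jb x^{-2},
\end{equation}
where $\delta$ is a small constant fixed below. All further constants are independent of $T_*$. By \eqref{F}, \eqref{data1} and \eqref{ansatz},
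\begin{equation}\label{Fpt}
|F_0|\lesssim\jb x^{-2}|\nabla U|,\qquad |F_1|\lesssim\jb x^{-2}(|U|+|\nabla U|).
\end{equation}
The constants in \eqref{Fpt} are not small.

\subsection{The linear energy estimate}
For $V=(n,u^+,u^-)$ and $Z=(Z^0,Z^+,Z^-)$, define
\[
\cD(V)=\|\nabla n\|_{H^{m-1}}+\|\nabla u\|_{H^m},\qquad
\|Z\|_\dagger=\|Z\|_{\dot H^{-1}}+\|Z^0\|_{H^m}+\sum\|Z^\pm\|_{H^{m-1}}.
\]

\begin{lemma}\label{energy}
Let $m\ge2$. Let $a(x)$ take values in a compact subset of $(0,1)$, with $\nabla a\in H^m\cap W^{m,\infty}$. There is a quadratic functional $E(V)\simeq\|V\|_{H^m}^2$ such that solutions of $\partial_tV+\cL_aV=Z$ satisfy
\[
\frac d{dt}E(V)+c\,\cD(V)^2\le C\|Z\|_\dagger^2 .
\]
There is also a quadratic functional $E_0(V)\simeq\|V\|_{L^2}^2$ which is nonincreasing when $Z=0$.
\end{lemma}

\begin{proof}
In this proof $\kappa=\kappa(a,\bar P)$ and $p=n/\kappa$. We repeatedly use $\|fg\|_{L^2}\lesssim\|f\|_{L^3}\|\nabla g\|_{L^2}$, where $f$ is a derivative of a coefficient. In particular, $\|\nabla p\|_{H^{m-1}}\simeq\|\nabla n\|_{H^{m-1}}$. The system is
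\[
\kappa\partial_tp+\dv\sum a^\pm u^\pm=Z^0,\qquad
\bar\rho^\pm\partial_tu^\pm+\nabla p-L^\pm u^\pm-\tau^\pm\nabla\log a^\pm=\bar\rho^\pm Z^\pm .
\]
Let $E_0=\int(\kappa p^2+\sum a^\pm\bar\rho^\pm|u^\pm|^2)$. Pointwise, $\tau^\pm:\nabla u^\pm$ is at least $2\mu^\pm$ times the squared norm of the trace-free symmetric part of $\nabla u^\pm$. The integral of that squared norm is at least $\frac12\|\nabla u^\pm\|_{L^2}^2$. Testing the equations with $p$ and $a^\pm u^\pm$ therefore gives
\[
E_0'+c\|\nabla u\|_{L^2}^2\le C\|Z\|_\dagger\cD .
\]

Next divide the first equation by $\kappa$, and apply $\partial^\beta$, $|\beta|=m$, to all the equations. Test with $\kappa\partial^\beta p$ and $a^\pm\partial^\beta u^\pm$. The terms $a^\pm\partial^\beta p\,\dv\partial^\beta u^\pm$ cancel. The commutators in the first equation have $L^2$ norm $O(\|\nabla u\|_{H^{m-1}})$. In the term with $Z^\pm$ we integrate by parts once. Writing $E_m$ for the sum of the resulting energies, we get
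\[
E_m'+c\|\nabla^{m+1}u\|_{L^2}^2\le C(\|\nabla u\|_{H^{m-1}}+\|Z\|_\dagger)\cD .
\]

Finally, as in \cite{MN}, let $I=\sum_{|\beta|\le m-1}\int\partial^\beta u^+\cdot\nabla\partial^\beta p$. Since $\|\partial_tp\|_{H^{m-1}}\lesssim\|\nabla u\|_{H^{m-1}}+\|Z\|_\dagger$,
\[
I'+c\|\nabla p\|_{H^{m-1}}^2\le C(\|\nabla u\|_{H^m}^2+\|Z\|_\dagger^2).
\]
Take $E=C_1E_0+E_m+c_1I$, choosing first $c_1$ small and then $C_1$ large. The remaining term $\|\nabla u\|_{H^{m-1}}^2$ is absorbed by interpolation between $\|\nabla u\|_{L^2}$ and $\|\nabla^{m+1}u\|_{L^2}$.
\end{proof}

\subsection{The exact uniform decay rate}
From now on $m=N-1$ in the definitions of $\cD$ and $\|\cdot\|_\dagger$.

\begin{proposition}\label{decay}
There are $\eta\in(0,\eta_0]$ and $\delta>0$ such that \eqref{ansatz} implies
\begin{gather}
\|U(t)\|_{W^{N-3,\infty}}+\|U^h(t)\|_{H^{N-1}}\lesssim\eps(1+t)^{-\frac32},\qquad \|U(t)\|_{H^{N-1}}\lesssim\eps(1+t)^{-\frac34},\label{dec1}\\
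\int_0^{T_*}\cD(U)\,dt\lesssim\eps,\qquad\int_0^{T_*}\cD(U)^2dt\lesssim\eps^2.\label{dec2}
\end{gather}
\end{proposition}

\begin{proof}
Until $\eta$ is fixed, all constants are independent of $\eta$ and $\delta$. Put $t_0=\eta^{-2}$, $w(t)=t_0+t$, and
\[
\|f\|_\diamond=\|f\|_{L^3}+\|\jb x^{-2}f\|_{L^1}.
\]
Splitting the second norm at $|x|=\varrho$ bounds it by $C\varrho\|f\|_{L^\infty}+C\varrho^{-1/2}\|f\|_{L^2}$. Optimizing in $\varrho$ gives
\begin{equation}\label{diamond}
\|f\|_\diamond\lesssim\|f\|_{L^2}^{2/3}\|f\|_{L^\infty}^{1/3}.
\end{equation}
Define the finite quantities
\begin{align*}
X_l&=\sup_{t\le T_*}\Big\{w^{\frac34}\|U^l\|_{L^2}+w^{\frac54}\|\nabla U^l\|_{L^2}+w^{\frac32}\|U^l\|_{L^\infty}+w^{\frac32}\|\nabla U^l\|_\diamond\Big\},\\
X_h^2&=\sup_I\frac1{t_0}\int_Iw^3\,\cD(U^h)^2dt,
\end{align*}
where $I$ ranges over the subintervals of $[0,T_*]$ of length at most $t_0$. Let $Y(t)=\cD(U^h)+X_lw^{-3/2}$. For each such $I$ and each $s\in I$,
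\begin{equation}\label{avg}
\int_IY\,dt\lesssim t_0\,(X_l+X_h)\,w(s)^{-\frac32}.
\end{equation}
Bernstein's and Sobolev's inequalities give $\|U\|_{W^{1,\infty}}+\|\nabla U\|_\diamond\lesssim Y$. Also $\|U^h\|_{L^2}\le\eta^{-1}\|\nabla U^h\|_{L^2}$ and $\eta^{-1}\le w^{3/4}$, so $\|U\|_{H^1}\lesssim w^{3/4}Y$. Since $\jb x^{-2}\in L^{12/7}\cap L^2$, \eqref{Fpt} yields
\begin{equation}\label{FY}
\|F_0\|_{L^1}+\|F_1\|_{L^{12/7}\cap L^2}\lesssim Y,\qquad\|F_1\|_{L^1}\lesssim w^{\frac34}Y.
\end{equation}

\medskip
{\bf Low frequency part.} Let $\|\cdot\|_{(\gamma)}$ be any of the four seminorms in $X_l$, and let $\gamma\le\frac32$ be the exponent of its weight. On $|\xi|\le2\eta$ we have $|\hat G|\lesssim e^{-c|\xi|^2w(t)}$. Together with \eqref{diamond}, this gives
\begin{gather*}
\|G^l(t)*f\|_{(\gamma)}\lesssim w(t)^{-\gamma}\|f\|_{L^1},\\
\|G^l(t)*\dv f\|_{(\gamma)}\lesssim\min\big\{w(t)^{-\gamma-\frac12}\|f\|_{L^1},\ w(t)^{-\gamma+\frac14}\|f\|_{L^2}\big\}.
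\end{gather*}
Apply Duhamel's formula to \eqref{flat}. We use the $L^1$ norm of $F_1$ for $s\le t/2$ and its $L^2$ norm for $s\ge t/2$:
\[
\|U^l(t)\|_{(\gamma)}\lesssim\eps w(t)^{-\gamma}+w(t)^{-\gamma}\int_0^{t/2}\big(1+w(t)^{-\frac12}w(s)^{\frac34}\big)Y\,ds+\int_{t/2}^tw(t-s)^{-\gamma+\frac14}Y\,ds.
\]
All weights vary by bounded factors on intervals of length $t_0$. We divide the integrals into such intervals and use \eqref{avg}. The first integral is $O(t_0^{-1/4}(X_l+X_h))$. In the second we use
\[
w(t-s)^{-\gamma+\frac14}w(t)^{-\frac32}\le w(t)^{-\gamma}w(t-s)^{-\frac54},
\]
and obtain $O(w(t)^{-\gamma}t_0^{-1/4}(X_l+X_h))$. Therefore
\begin{equation}\label{Xl}
X_l\lesssim\eps+\eta^{\frac12}(X_l+X_h).
\end{equation}

\medskip
{\bf High frequency part.} Set $\mathcal N=\partial_tU+\cL_{\alpha_0}U$. By \eqref{flat},
\[
\partial_tU^h+\cL_{\alpha_0}U^h=\mathcal N-F^l-(\cL_{\alpha_0}-\cL_*)U^l .
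\]
We estimate the three terms on the right. By Bernstein's inequality and \eqref{FY},
\[
\|F^l\|_\dagger\lesssim\eta^{\frac12}\|F_0\|_{L^1}+\eta^{\frac14}\|F_1\|_{L^{12/7}}\lesssim\eta^{\frac14}Y.
\]

The expression $(\cL_{\alpha_0}-\cL_*)U^l$ consists of terms $\nabla(fU^l)$ and $\nabla f\,\nabla U^l$ with $\|f\|_{H^{N+1}}\lesssim1$. For the second type we use $L^2\cdot L^3\subset L^{6/5}\subset\dot H^{-1}$. Thus
\[
\|(\cL_{\alpha_0}-\cL_*)U^l\|_\dagger\lesssim\|U^l\|_{L^\infty}+\|\nabla U^l\|_{L^3}\lesssim X_lw^{-\frac32}.
\]

By \eqref{Ueq} and \eqref{ansatz}, the first component of $\mathcal N$ consists of terms $\dv(fu^\pm)$ with $\|f\|_{H^N}\lesssim\delta$. The other components consist of terms $\nabla(fn)$, $\nabla(f\nabla u)$ and $f\nabla u$ with $\|f\|_{H^{N-1}}\lesssim\delta$. For $2\le k\le N$,
\[
\|fg\|_{H^k}\lesssim\|f\|_{H^k}\big(\|g^l\|_{L^\infty}+\|\nabla g^h\|_{H^{k-1}}\big).
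\]
Using also $\|f\nabla u\|_{L^{6/5}}\le\|f\|_{L^2}\|\nabla u\|_{L^3}$, we get $\|\mathcal N\|_\dagger\lesssim\delta Y$.

For small $\delta$ and $\eta$, Lemma \ref{energy} now gives
\begin{equation}\label{Eh}
\frac d{dt}E(U^h)+c\,\cD(U^h)^2\le CX_l^2w^{-3}.
\end{equation}
Since $E(U^h)\lesssim t_0\cD(U^h)^2$, Gronwall's inequality implies
\begin{equation}\label{Eh2}
E(U^h)\lesssim\eps^2e^{-ct/t_0}+t_0X_l^2w^{-3}.
\end{equation}
Integrate \eqref{Eh} over $I$ and insert \eqref{Eh2}. The factor $t_0$ in the last term cancels against the average in $X_h$, so
\[
X_h\lesssim t_0\eps+X_l.
\]
Substitute this into \eqref{Xl}, and fix $\eta$ so small that $C\eta^{1/2}X_l$ is absorbed. Then $X_l+X_h\lesssim\eps$, where constants now depend on the fixed $\eta$. Together with \eqref{Eh2}, this gives \eqref{dec1}. It also shows that the integral of $\cD(U)^2$ over $[t,t+1]\cap[0,T_*]$ is $O(\eps^2(1+t)^{-5/2})$, and \eqref{dec2} follows.
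\end{proof}

\subsection{The non-decaying component}
The two functions $\psi^\pm$ are transported by different velocities, so the pressure equation loses a derivative. To avoid this loss we use effective momenta in the spirit of Bresch and Desjardins \cite{BD}. Related two-phase effective velocities are used near constant states in \cite{WYZ,SWYZ}.

\begin{proposition}\label{top}
Under \eqref{ansatz}, $\|\psi(t)\|_{H^N}\lesssim\eps$.
\end{proposition}

\begin{proof}
Write $\cD=\cD(U)$. By \eqref{ansatz} and the continuity equations,
\[
\|u\|_{L^\infty}+\|\nabla p\|_{H^{N-2}}+\|\partial_t(\alpha,P)\|_{H^{N-1}}+\|\nabla(\rho^\pm u^\pm)\|_{H^{N-1}}\lesssim\cD .
\]
Rewrite \eqref{mom} as
\begin{equation}\label{mom2}
\partial_t(\rho^\pm u^\pm)+\nabla p-L^\pm u^\pm=f^\pm:=\tau^\pm\nabla\log\alpha^\pm-\rho^\pm u^\pm\cdot\nabla u^\pm+u^\pm\partial_t\rho^\pm .
\end{equation}
Then $\|f^\pm\|_{H^{N-1}}\lesssim\cD$. Let $Q=\nabla\Delta^{-1}\dv$, so that $QL^\pm=\nu^\pm\nabla\dv$. For $|\beta|=N-1$ set
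\[
h_\beta^\pm=\partial^\beta\big(\nu^\pm\nabla\psi^\pm+Q(\rho^\pm u^\pm)\big).
\]
When \eqref{psi} and \eqref{mom2} are combined, the terms $\nu^\pm\nabla\dv u^\pm$ cancel. We obtain
\begin{equation}\label{heq}
(\partial_t+u^\pm\cdot\nabla)h_\beta^\pm+\nabla\partial^\beta p=r_\beta^\pm,
\end{equation}
where, omitting the signs,
\[
r_\beta=-\nu[\partial^\beta\nabla,u\cdot\nabla]\psi-\nu\partial^\beta\nabla(u\cdot\nabla\log\alpha_0)+Q\partial^\beta f+u\cdot\nabla Q\partial^\beta(\rho u).
\]
The usual product and commutator estimates give $\|r_\beta^\pm\|_{L^2}\lesssim\cD$.

By \eqref{dP},
\[
\nabla p=\sum\frac{\alpha^\pm}\kappa\nabla\psi^\pm+\frac{\alpha-\alpha_0}\kappa\nabla\log\frac{\alpha_0^+}{\alpha_0^-}.
\]
Applying $\partial^\beta$ and Leibniz's rule, we find
\[
\sum\frac{\alpha^\pm}{\kappa\nu^\pm}h_\beta^\pm=\nabla\partial^\beta p+g_\beta,\qquad\|g_\beta\|_{H^1}\lesssim\|\psi\|_{H^N}+\cD .
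\]
Test \eqref{heq} with $\alpha^\pm h_\beta^\pm/(\kappa\nu^\pm)$ and add the two phases. This is justified by mollification, since the velocities are Lipschitz. The pressure contributes
\[
\int\nabla\partial^\beta p\cdot(\nabla\partial^\beta p+g_\beta)\ge-\|\partial^\beta p\|_{L^2}\|\dv g_\beta\|_{L^2}\ge-C\cD(\|\psi\|_{H^N}+\cD).
\]
Let
\[
\mathcal E=\|\psi\|_{L^2}^2+\sum_{|\beta|=N-1}\sum\int\frac{\alpha^\pm}{\kappa\nu^\pm}|h_\beta^\pm|^2 .
\]
Then $\mathcal E\lesssim1$, $\mathcal E(0)\lesssim\eps^2$, and $\|\psi\|_{H^N}\lesssim\mathcal E^{1/2}+\eps$ by \eqref{dec1}. The derivatives of the weights and the transport terms contribute $O(\cD\mathcal E)$, and $\|\partial_t\psi\|_{L^2}\lesssim\cD$. Hence
\[
\mathcal E'\lesssim\cD(\mathcal E^{1/2}+\eps)+\cD^2 ,
\]
and \eqref{dec2} gives $\mathcal E\lesssim\eps^2$.
\end{proof}

\section{Pointwise estimates for nonlinear system}
We use the coarse weights
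\begin{equation}\label{Phi}
\Phi_0=D+(1+t+|x|)^{-2},\qquad\Phi_1=\omega D+(1+t+|x|)^{-\frac52},
\end{equation}
and the quantity
\[
X=\sup_{x\in\R^3,\ t\le T_*}\Big(\frac{|U|}{\Phi_0}+\frac{|\nabla U|}{\Phi_1}\Big),
\]
which is finite by \eqref{finite}. The properties of the weights and the convolution estimates are proved in the Appendix. By Duhamel's formula,
\begin{equation}\label{duh}
U(t)=G(t)*U_0+\int_0^tG(t-s)*(F_0+\dv F_1)(s)\,ds,
\end{equation}
and $|\nabla^iU_0|\lesssim\eps\jb x^{-7/2}$ for $i\le N$.

\medskip
\noindent{\bf High frequency part.} We use interpolation on unit balls $B$. If $|f|\le A_1$ on $B$ and $\|f\|_{W^{160,\infty}(B)}\le A_2$, then $|\nabla^if|\lesssim A_1^{9/10}A_2^{1/10}$ on $B$ for $i\le16$. All our weights vary by bounded factors on unit balls. Thus \eqref{ansatz}, \eqref{dec1} and \eqref{w2} give, for $i\le16$,
\begin{equation}\label{interp}
|\nabla^i(\alpha-\alpha_*,p,u)|\lesssim\jb x^{-\frac95},\qquad|\nabla^iU|\lesssim X^{\frac9{10}}\eps^{\frac1{10}}\jb x^{\frac3{10}}\Phi_0 .
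\end{equation}
By \eqref{F}, every term of $\nabla^iF$, $i\le14$, is bounded by the product of one quantity of each kind. Hence
\[
|\nabla^iF|\lesssim X^{\frac9{10}}\eps^{\frac1{10}}\jb x^{-\frac32}\Phi_0,\qquad i\le14 .
\]
The value of $\jb\cdot^{-3/2}\Phi_0$ at $(y,s)$ is at most $C\jb{x-y}^{9/2}(1+t-s)^2$ times its value at $(x,t)$. Therefore \eqref{Gh} and \eqref{w2} imply
\begin{equation}\label{Uh}
|\nabla^kU^h|\lesssim\big(\eps+X^{\frac9{10}}\eps^{\frac1{10}}\big)\,\omega D,\qquad k\le2.
\end{equation}

\medskip
\noindent{\bf Initial propagation.} By \eqref{Gl} and Lemma \ref{init},
\begin{equation}\label{Ul0}
|G^l(t)*U_0|\lesssim\eps\Psi,\qquad|\nabla^kG^l(t)*U_0|\lesssim\eps\,\omega\Psi,\quad k=1,2.
\end{equation}

\medskip
\noindent{\bf Nonlinear coupling.} For $k=0,1$, $|\nabla^kU|$ is bounded both by $X\Phi_k$ and by $C\eps(1+t)^{-3/2}$. The latter is $O(\eps\jb x^5\Phi_k)$ by \eqref{w2}. Taking a geometric mean and using \eqref{Fpt}, we get
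\[
|F_j|\lesssim X^{\frac{59}{60}}\eps^{\frac1{60}}\jb x^{-2+\frac1{12}}\Phi_{1-j},\qquad j=0,1.
\]
In the low frequency part of \eqref{duh}, put the divergence on $G^l$. Apply Lemma \ref{conv} with $\theta=\frac1{12}$, followed by \eqref{w1}. Together with \eqref{Uh} and \eqref{Ul0}, this yields
\[
X\lesssim\eps+X^{\frac{59}{60}}\eps^{\frac1{60}}+X^{\frac9{10}}\eps^{\frac1{10}}.
\]
The right side is sublinear in $X$. Hence $X\lesssim\eps$, however large the implicit constant is.

Now \eqref{Fpt} gives, with no loss,
\begin{equation}\label{Fsharp}
|F_j|\lesssim\eps\jb x^{-2}\Phi_{1-j},\qquad j=0,1 .
\end{equation}
Apply Lemma \ref{conv} again, this time with $\theta=0$. For second derivatives we use $\mathcal K_{k+1}\le\mathcal K_k$. With \eqref{Uh} and \eqref{Ul0}, we obtain
\begin{equation}\label{final}
|U|\lesssim\eps\Psi,\qquad|\nabla U|+|\nabla^2U|\lesssim\eps\,\omega\Psi .
\end{equation}

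\medskip
\noindent{\bf Proof of Theorem \ref{T1}.} The functions $p$ and $\rho^\pm-\bar\rho^\pm$ are $n$ times smooth functions of $(\alpha,P)$. By \eqref{interp}, the first two derivatives of such factors are $O(\jb x^{-9/5})$, and so $O(\omega)$. Thus \eqref{final} gives \eqref{main0} and \eqref{main1} on $[0,T_*]$. In the same way, $\partial_tR^\pm=-\dv(R^\pm u^\pm)$ gives
\begin{equation}\label{at}
|\partial_t(\alpha,P)|+|\nabla\partial_t\alpha|\lesssim|\nabla u|+|\nabla^2u|+\jb x^{-\frac95}|u|\lesssim\eps\,\omega\Psi .
\end{equation}
Integrating in time and using \eqref{w3}, we obtain \eqref{maina}.

Since $\Psi\lesssim\jb x^{-2}$, these bounds and Propositions \ref{decay} and \ref{top} replace the right sides of \eqref{ansatz} by $C\eps$ and $C\eps\jb x^{-2}$. The corresponding norms are $O(\eps)$ at $t=0$. They are continuous in time, by \eqref{finite} and the continuity equations. For small $\eps_0$, a continuity argument shows that the solution is global and that all the estimates hold for $t\ge0$.

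By \eqref{at} and \eqref{w3}, $\alpha$ converges to a limit $\alpha_\infty$, and $|\alpha-\alpha_\infty|\lesssim\eps\int_t^\infty\omega\Psi\,ds$. If $|x|^2\ge1+t$, this is $O(\eps\jb x^{-2})$. If $|x|^2\le1+t$, we use $\Psi(x,s)\lesssim(1+s)^{-3/2}$. These two bounds give \eqref{mainb}. \hfill$\square$

\section{Asymptotic profiles}
In this section we prove Theorem \ref{T2}. By \eqref{Fsharp} and \eqref{dec1},
\begin{equation}\label{Fnorm}
\|F_0\|_{L^1}+\|F_1\|_{L^{12/7}\cap L^2}\lesssim\eps(1+t)^{-\frac32},\qquad\|F_1\|_{L^1}\lesssim\eps(1+t)^{-\frac34}.
\end{equation}
The bound \eqref{finite} allows us to integrate the equations over $\R^3$. Hence $\int U\,dx$ converges to
\[
M=\int U_0\,dx+\int_0^\infty\!\!\int F_0\,dx\,dt,
\]
and the first identity in \eqref{masses} follows. The total momentum $\int\sum R^\pm u^\pm$ is conserved, and $\|(R^\pm-\alpha_*^\pm\bar\rho^\pm)u^\pm\|_{L^1}\lesssim\|u\|_{L^2}\to0$. This gives the second identity. If $\alpha_0\equiv\alpha_*$, then $|\nabla R^\pm|+|u|\lesssim\eps\jb x^{-2}$, so the integral of $F_0$ is $O(\eps^2)$.

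\medskip
\noindent{\bf Proof of (i).} Let $t\ge1$ and consider \eqref{duh} in $L^2$. By \eqref{dec1} and \eqref{Fnorm}, the contributions of $U^h$, of $F_1$, and of $F_0$ for $s\ge t/2$ are bounded by $C\eps$ times
\[
t^{-\frac32}+t^{-\frac54}\int_0^{t/2}(1+s)^{-\frac34}ds+t^{-\frac32}\int_{t/2}^t(1+t-s)^{-\frac12}ds\lesssim t^{-1}.
\]
For $s\le t/2$, put $\sigma=1+s+|y|$. Since $|\partial_t\hat G^l|\lesssim|\xi|e^{-c|\xi|^2t}$,
\[
\|G^l(\cdot-y,t-s)-G^l(\cdot,t)\|_{L^2}\lesssim t^{-\frac34}\min\{1,\sigma/\sqrt t\}.
\]
On $\{\Lambda\le\sigma<2\Lambda\}$, both $|F_0|\,dy\,ds$ and $|U_0|\,dy$ (at $s=0$) have mass $O(\eps\Lambda^{-1/2})$, by \eqref{Fsharp} and \eqref{phiL}. Summing over dyadic $\Lambda$, we may replace $G^l(x-y,t-s)$ by $G^l(x,t)$ with an error $O(\eps t^{-1})$. The mass of $F_0$ in $s\ge t/2$ is $O(\eps t^{-1/2})$. Thus $\|U-G^lM\|_{L^2}\lesssim\eps t^{-1}$, and \eqref{approx} proves the $L^2$ estimate.

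The upper bounds \eqref{Lq} follow by integrating \eqref{main0}.

Suppose that $M^\pm\ne0$ for one of the signs. Define a divergence-free Schwartz field by $\hat\phi=(|\xi|^2M^\pm-(\xi\cdot M^\pm)\xi)e^{-|\xi|^2}$. Only the last term of $u_M^\pm$ contributes to $\int u_M^\pm\cdot\phi(x/\sqrt t)\,dx$, and this integral is a positive constant. Replacing $u_M^\pm$ by $u^\pm$ changes it by $O(t^{-1/4})$. H\"older's inequality gives the lower bound for $q\ge2$.

Next let $g(y)=(4\pi\nu_1t)^{-1/2}e^{-y^2/(4\nu_1t)}$ and $r=|x|$. Radial Fourier inversion gives
\begin{equation}\label{nM}
n_M=-M^0\,\frac{g'(r-t)+g'(r+t)}{4\pi r}-\mathbf j\cdot\nabla\,\frac{g(r-t)-g(r+t)}{4\pi r}.
\end{equation}
On the shell $|r-t|\le\sqrt t$ this equals
\[
-\Big(M^0+\frac{\mathbf j\cdot x}r\Big)\frac{g'(r-t)}{4\pi r}+O(t^{-\frac52}).
\]
The shell has volume comparable to $t^{5/2}$. If $(M^0,\mathbf j)\ne0$, the $L^q$ norm of $n_M$ on it is therefore at least a positive multiple of $t^{-2+5/(2q)}$. For $q\le2$, H\"older's inequality bounds the norm of $n-n_M$ there by $Ct^{-9/4+5/(2q)}$. Since $|p|\simeq|n|$, the lower bound follows.

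\medskip
\noindent{\bf Proof of (ii).} By \eqref{final} and \eqref{w3}, $d^\pm:=\int_0^\infty\dv u^\pm dt=O(\eps\jb x^{-2})$. Subtract the two equations \eqref{mom2}, take the divergence and integrate in time. The common pressure cancels, and
\[
-\Delta(\nu^+d^+-\nu^-d^-)=\dv\mathbf g,\qquad\mathbf g=\rho_0^+u_0^+-\rho_0^-u_0^-+\int_0^\infty(f^+-f^-)\,dt.
\]
By \eqref{final} and \eqref{at}, $|f^\pm|\lesssim\eps\jb x^{-2}\omega\Psi$. Hence $|\mathbf g|\lesssim\eps\jb x^{-7/2}$. Integrating \eqref{mom2} in space and using $\|pu\|_{L^1}\to0$, we find $\int\mathbf g\,dx=\bar\rho^+M^+-\bar\rho^-M^-$. Therefore
\[
\nu^+d^+-\nu^-d^-=-\int\frac{(x-y)\cdot\mathbf g(y)}{4\pi|x-y|^3}\,dy=-\frac{(\bar\rho^+M^+-\bar\rho^-M^-)\cdot x}{4\pi|x|^3}+O(\eps|x|^{-\frac52}).
\]
On the other hand, $\partial_t\psi^\pm=-\dv u^\pm-u^\pm\cdot\nabla\log R^\pm$. By \eqref{w3} and \eqref{maina},
\[
-d^\pm=\log\frac{\alpha_\infty^\pm}{\alpha_0^\pm}+O(\eps\jb x^{-3})=\pm\frac{\alpha_\infty-\alpha_0}{\alpha_*^\pm}+O(\eps\jb x^{-3}).
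\]
The last two formulas give \eqref{dipole}.

\medskip
\noindent{\bf Proof of (iii).} Let
\[
U^e(t)=G^l(t)*U_0+\int_0^{t/2}G^l(t-s)*F(s)\,ds.
\]
For $s\le t/2$, the matrix $t^{3/2}G^l(x-y,t-s)$ is bounded and its gradient is $O(t^{-1/2})$. To find its limit for fixed $x,y,s$, rescale $\xi$ by $t^{-1/2}$ in \eqref{eig}. The acoustic terms tend to zero by the Riemann--Lebesgue lemma. The diffusive terms converge to a constant matrix, which maps $M$ to $\Xi:=(0,\Xi^+,\Xi^-)$ because the spherical mean of $\zeta\otimes\zeta$ is $\frac13{\rm I}$. The contribution of $F_1$ to $U^e$ is $O(t^{-7/4})$. By dominated convergence, $t^{3/2}U^e\to\Xi$ locally uniformly.

The remainder $U-U^e$ belongs to $L^2$. By \eqref{symbol}, \eqref{dec1} and \eqref{Fnorm},
\[
\|\nabla(U-U^e)\|_{H^{20}}\lesssim\eps t^{-\frac32}\Big(1+\int_{t/2}^t\big\{(1+t-s)^{-\frac54}+(1+t-s)^{-\frac98}\big\}ds\Big)\lesssim\eps t^{-\frac32}.
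\]

Let $t_i\to\infty$. By \eqref{dec1}, \eqref{Ueq} and the Arzel\`a--Ascoli theorem, a subsequence of $t_i^{3/2}U(x,t_i+s)$ converges locally uniformly on $\R^3\times\R$, together with its first twenty spatial derivatives. By Proposition \ref{top}, $\alpha_\infty-\alpha_*\in H^N$ and the coefficients converge as well. The limit $\mathcal U$ satisfies
\[
\partial_s\mathcal U+\cL_{\alpha_\infty}\mathcal U=0,\qquad\sup_{s\in\R}\big(\|\mathcal U-\Xi\|_{L^6}+\|\nabla\mathcal U\|_{H^{20}}\big)<\infty .
\]

We claim that $\mathcal U$ is stationary. By the equation, $V=\partial_s\mathcal U$ is bounded in $H^{18}$, and it solves the same system. Lemma \ref{energy} with $m=2$ gives $\int_\R\cD(V)^2ds<\infty$, and $\|\partial_sV\|_{L^2}\lesssim\cD(V)$. Thus $E_0(\partial_sV)$ is nonnegative, nonincreasing and integrable over $\R$, so it vanishes. Hence $\mathcal U$ is affine in $s$. Being bounded, it is independent of $s$. If $\Pi$ is its first component divided by $\kappa(\alpha_\infty,\bar P)$, and $v^\pm$ are its other components, we obtain a solution of \eqref{stokes}.

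For uniqueness, let $(\Pi,v^\pm)\in\dot H^1$ be the difference of two solutions. Then
\[
\nabla\Pi=\dv\tau^+(v^+)+\tau^+(v^+)\nabla\log\alpha_\infty\in\dot H^{-1},
\]
so $\Pi\in L^2$. Testing with $v^\pm$ and adding gives $\sum\int\alpha_\infty^\pm\tau^\pm(v^\pm):\nabla v^\pm=0$. Thus $v^\pm=0$ and $\Pi=0$. Consequently the whole family converges as $t\to\infty$.

Finally, suppose that the solution of \eqref{stokes} has $\Pi\equiv0$. Testing each momentum equation with $v^\pm-\Xi^\pm$ gives $v^\pm\equiv\Xi^\pm$. The divergence constraint becomes $(\Xi^+-\Xi^-)\cdot\nabla\alpha_\infty=0$. Since $\alpha_\infty\to\alpha_*$ at infinity, either $\Xi^+=\Xi^-$ or $\alpha_\infty\equiv\alpha_*$. This completes the proof of Theorem \ref{T2}. \hfill$\square$

\section{Appendix: Analytic tools}
Throughout this section $T=1+t$, $r=|x|$ and $d=|r-t|$. For $0\le\theta\le\frac12$ put
\[
W_\theta=(T+r)^{-\frac32}(\sqrt T+d)^{-\frac32+\theta}.
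\]
Then $W_0=W$, $W_\theta$ increases with $\theta$, and $W_\theta\gtrsim(T+r)^{-3+\theta}$.

\begin{lemma}
The weights \eqref{waves} and \eqref{Phi} satisfy $\Phi_1\lesssim\Phi_0$ and
\begin{gather}
\omega^k(D+H+W_{1/2})\lesssim\Phi_k\lesssim\jb x^{-2-\frac k2},\qquad k=0,1,\label{w1}\\
T^{-\frac32}\lesssim\jb x^3\Phi_0,\qquad T^{-\frac32}\lesssim\jb x^5\Phi_1,\qquad\jb x^{-\frac32}\Phi_0\lesssim\omega D,\label{w2}\\
\int_0^\infty\Psi\,dt\lesssim\jb x^{-1},\qquad\int_0^\infty\omega\Psi\,dt\lesssim\jb x^{-2}.\label{w3}
\end{gather}
\end{lemma}

\begin{proof}
If $T/2\le r\le2T$, then $H+W_{1/2}\lesssim T^{-2}$ and $\omega\lesssim T^{-1/2}$. Otherwise $H+W_{1/2}\lesssim(T+r)^{-5/2}$. This proves the first inequality in \eqref{w1}, and the second is immediate.

The first two bounds in \eqref{w2} follow from $D\ge T^{-3/2}\jb x^{-3}$. For the third, note that $\jb x^{-3/2}(T+r)^{-2}$ is $O(\jb x^{-5/4}T^{-3/2})$ for $r\le\sqrt T$ and $O(T^{-1/2}r^{-3})$ for $r\ge\sqrt T$.

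Splitting the time axis at $r/2$ and $2r$ gives
\begin{equation}\label{Hint}
\int_0^\infty H_k\,dt\lesssim\jb x^{-\frac{3+k}2}\quad(k\le2),\qquad\int_0^\infty T^{-\frac k2}W\,dt\lesssim\jb x^{-\frac74-\frac k2}\quad(k\le1).
\end{equation}
Also $\int_0^\infty T^{-k/2}D\,dt\lesssim\jb x^{-1-k}$ for $k=0,1$. These bounds imply \eqref{w3}.
\end{proof}

\begin{lemma}[Initial propagation]\label{init}
For $k\ge0$,
\[
\int\mathcal K_k(x-y,t)\jb y^{-\frac72}dy\lesssim T^{-\frac k2}\Psi(x,t).
\]
\end{lemma}

\begin{proof}
Since $\mathcal K_k\le T^{-k/2}\mathcal K_0$, we may take $k=0$.

If $r^2\le T$ or $|y|\le r/2$, then $D(x-y,t)\lesssim D(x,t)$. The remaining part of the integral with $D$ is at most $Cr^{-7/2}\log(2+r)\lesssim D$.

If $d\le\sqrt T$ or $|y|\le d/2$, then $H(x-y,t)\lesssim H(x,t)$. Suppose that $d>\sqrt T$ and $|y|>d/2$. If $r\ge4T$, the integral is at most $Cr^{-7/2}\|H(t)\|_{L^1}\lesssim r^{-7/2}T^{1/2}\lesssim D$. If $r\le4T$, we use that any sphere meets a ball of radius $\Lambda$ in an area $O(\Lambda^2)$. Polar coordinates centered at $x$ then give
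\[
\int_{|y|\le\Lambda}H(x-y,t)\,dy\lesssim T^{-\frac32}\Lambda^2 .
\]
Multiplying by $\Lambda^{-7/2}$ and summing over dyadic $\Lambda\gtrsim d$, we get $T^{-3/2}d^{-3/2}\lesssim W$.
\end{proof}

The next lemma controls the interaction of the waves with the non-decaying mode.

\begin{lemma}[Waves convolved with a non-decaying coefficient]\label{conv}
Let $0\le\theta\le\frac1{12}$ and $j,k\in\{0,1\}$, and put $S_j(y,s)=\jb y^{-2+\theta}\Phi_{1-j}(y,s)$. Then
\[
\int_0^t\!\!\int\mathcal K_{j+k}(x-y,t-s)\,S_j(y,s)\,dy\,ds\lesssim\omega^k\,(D+H+W_{6\theta})(x,t).
\]
\end{lemma}

\begin{proof}
Put $m=j+k$ and $\sigma=1+s+|y|$. From the definitions,
\begin{equation}\label{Sbasic}
S_j\lesssim\jb y^{-\frac92+\frac j2+\theta},\qquad S_1\lesssim\sigma^{\frac12}S_0,\qquad\int_0^\infty S_0\,ds\lesssim\jb y^{-\frac72+\theta}.
\end{equation}
On $\{\Lambda\le\sigma<2\Lambda\}$, either $1+s\simeq\Lambda$ or $|y|\simeq\Lambda$. Hence $S_0$ has there the time-independent majorant
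\[
\phi_\Lambda(y)=C\jb y^{-2+\theta}\Big\{\big(\jb y^{-\frac54}+\Lambda^{-\frac12}\big)(\Lambda+|y|^2)^{-\frac32}+\Lambda^{-\frac52}\Big\}\mathbf 1_{|y|\le2\Lambda}.
\]
Direct integration gives
\begin{equation}\label{phiL}
\|\phi_\Lambda\|_{L^1}\lesssim\Lambda^{-\frac32+\theta},\qquad\iint_{\Lambda\le\sigma<2\Lambda}S_0\,dy\,ds\lesssim\Lambda^{-\frac12+\theta}.
\end{equation}
In particular, $S_0$ has finite total mass. We distinguish four cases.

\medskip
{\bf Case 1:} $|y|\ge(T+r)/16$. On this set, \eqref{Sbasic} gives
\[
\|S_j(s)\|_{L^\infty}\lesssim(T+r)^{-\frac92+\frac j2+\theta},\qquad\|S_j(s)\|_{L^6}\lesssim(T+r)^{-4+\frac j2+\theta}.
\]
We have $\|H_m(s)\|_{L^1}\lesssim(1+s)^{(1-m)/2}$ and $\|D_m(s)\|_{L^{6/5}}\lesssim(1+s)^{-1/4-m/2}$. For $m\le2$ their integrals over $[0,t]$ are $O(T^{(3-m)/2})$ and $O(T^{1-m/2})$, respectively. By H\"older's inequality, the contribution is at most
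\[
CT^{-\frac k2}(T+r)^{-3+\theta}\lesssim\omega^kW_\theta .
\]

In the remaining cases $|y|\le(T+r)/16$.

\medskip
{\bf Case 2:} $r\ge4T$. Then $|x-y|\ge r/2\ge2T$. Since $J\ge5$, $\mathcal K_m(x-y,t-s)\lesssim r^{-3-m}$. Also $\sigma\lesssim r$, so $S_j\lesssim r^{j/2}S_0$. The contribution is at most $Cr^{-3-k}\lesssim\omega^kD$.

\medskip
{\bf Case 3:} $r\le4T$ and $s\le t/2$. Now $1+t-s\simeq T$ and $\sigma\lesssim T$. Hence $\mathcal K_mS_j\lesssim T^{-k/2}\mathcal K_0S_0$, and we may take $j=k=0$.

Consider the kernel $D$. If $r^2\le T$ or $|y|\le r/2$, it is $O(D(x,t))$, and we use the finite mass of $S_0$. For $r^2>T$, the last bound in \eqref{Sbasic} shows that the region $|y|>r/2$ contributes at most
\[
Cr^{-\frac72+\theta}\int_{|z|\lesssim T}(T+|z|^2)^{-\frac32}dz\lesssim r^{-\frac72+\theta}\log(2+T)\lesssim D .
\]

Consider the kernel $H$. It is bounded by
\[
CT^{-2}\Big(1+\frac{(|x-y|-t+s)^2}T\Big)^{-J}.
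\]
If $d\le\sqrt T$ or $\sigma\le d/2$, this is $O(H(x,t))$, and we again use the finite mass. Otherwise, decompose the region $\sigma>d/2$ dyadically, replace $S_0$ by $\phi_\Lambda(y)$, and integrate the kernel in $s$ first. That integral is $O(T^{-3/2})$ for every $y$. By \eqref{phiL}, the contribution is at most
\[
CT^{-\frac32}\sum_{\Lambda\gtrsim d}\Lambda^{-\frac32+\theta}\lesssim T^{-\frac32}d^{-\frac32+\theta}\lesssim W_\theta .
\]

\medskip
{\bf Case 4:} $r\le4T$ and $s\ge t/2$. Now $1+s\simeq T$, so
\[
S_1\lesssim B(y),\qquad S_0\lesssim A(y)+T^{-\frac12}B(y),
\]
where
\[
A=T^{-\frac32}\jb y^{-\frac{13}4+\theta},\qquad B=\jb y^{-2+\theta}\big\{(T+|y|^2)^{-\frac32}+T^{-2}\big\}.
\]
Put $z=x-y$, so that $|z|\lesssim T$, and let $I_m(z)=\int_0^t\mathcal K_m(z,s)\,ds$. The integral of $D_m$ is at most $C\min\{\jb z^{-1-m},T\jb z^{-3-m}\}$. With \eqref{Hint}, this gives
\[
I_0\lesssim\min\{1,T^{\frac12}\jb z^{-2}\},\qquad I_1\lesssim\jb z^{-2},\qquad I_2\lesssim\jb z^{-\frac52}.
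\]
We use two standard bounds, valid for $0<a<3$. The convolution $\jb\cdot^{-a}*\jb\cdot^{-b}$ is $O(\jb x^{3-a-b})$ if $3-a<b<3$, and it is $O(\jb x^{-a})$ if $b>3$.

The term $A$ contributes at most $C\min\{T^{-3/2},T^{-1}\jb x^{-2}\}$ when $k=0$, and at most $CT^{-3/2}\jb x^{-2}$ when $k=1$. Since $r\le4T$, these are $O(\omega^kD)$.

For both values of $j$, the term $B$ contributes at most $C\jb\cdot^{-2-k/2}*B$. If $r^2\le T$, we use $B\lesssim T^{-3/2}\jb y^{-2+\theta}$ and obtain
\[
CT^{-\frac32}\jb x^{-1-\frac k2+\theta}\lesssim\omega^kD .
\]
Let $r^2\ge T$. The first term of $B$ has $L^1$ norm $O(T^{-1+\theta/2})$, which we use on $|y|\le r/2$. On $|y|\ge r/2$ it is $O(r^{-3}\jb y^{-2+\theta})$. Adding the second term of $B$, we find
\[
\jb\cdot^{-2-\frac k2}*B\lesssim r^{-2-\frac k2}\big(T^{-1+\frac\theta2}+r^{-2+\theta}+T^{-2}r^{1+\theta}\big)\lesssim T^{-1+\theta}r^{-2-\frac k2}\lesssim T^{-\frac k2}\,T^{-\frac12+\theta}r^{-\frac52}.
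\]
Finally, by Young's inequality,
\[
T^{-\frac12+\theta}r^{-\frac52}=(r^{-3})^{\frac56}(T^{-3+6\theta})^{\frac16}\lesssim D+W_{6\theta}.
\]
This completes the proof.
\end{proof}

\end{document}
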